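\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\sF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

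\begin{document}

\title[Optimal rate of ergodicity for HJ equations]
{The optimal rate of ergodicity for Hamilton--Jacobi equations in a dynamic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamilton--Jacobi equations; large-time averages; optimal rate of homogenization; tensionless KPZ equation}
\subjclass[2020]{35B27, 35B40, 35F21, 60K37}

\begin{abstract}
We consider convex first-order Hamilton--Jacobi equations in a stationary environment with unit range of dependence in time. Guo, Jing, Tran and Zhang showed that large-time averages converge at rate $t^{-1/2}$, up to a factor that grows faster than every power of $\log t$. They conjectured that the exponent is optimal. We prove the rate $t^{-1/2}$ with no extra factor and with Bernstein-type tails, and we show that it is attained. We also remove their assumption on the oscillation of the Lagrangian. The pointwise homogenization error is of order $\sqrt\ep$ for convex Lipschitz data and $\sqrt{\ep|\log\ep|}$ for general Lipschitz data. Neither rate can be improved. The results apply to the tensionless KPZ equation with finitely many spatially homogeneous forcing modes.
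\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the random Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
\begin{cases}
u_t+H(x,t,Du,\omega)=0&\text{in }\R^d\times(0,\infty),\\
u(x,0)=0&\text{on }\R^d.
\end{cases}
\end{equation}
We determine the optimal rate at which $u(x,t)/t$ approaches its ergodic limit when the environment has a finite range of dependence in time.

\subsection{Motivations}
Equation \eqref{eq:HJ} describes an interface growing under a random force. The model case is the tensionless KPZ equation
\begin{equation}\label{eq:KPZ}
U_t+K(DU)+f(x)\cdot\dot B(t)=0,
\end{equation}
with $K$ convex and $B$ a Brownian motion. See \cite{BK} for the conjectured behavior of such models.

Qualitative homogenization of convex equations was proved in \cite{RT,So} for static media, in \cite{KV,Sch,JST} for dynamic media, and in \cite{Se} for forcing that is white in time. Algebraic rates for static media were obtained in \cite{ACS}.

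The closest earlier work is that of Guo, Jing, Tran and Zhang \cite{GJTZ}. They assume unit range of dependence in time and no mixing in space. Their Theorem 1.1 states that, for $R\ge2$, $t\geq C$ and $|x|\le R$,
\begin{equation}\label{eq:old}
-(\log R)^{5/2}\,\frac{\psi(t)}{\sqrt t}\,\cX_2\le \frac{u(x,t)}t+\ol H(0)\le(\log R)^{3/2}\,\frac{\psi(t)}{\sqrt t}\,\cX_1 .
\end{equation}
Here $\psi(t)=\exp\big(C(\log\log t)(\log t)^{1/(2\wedge q)}\big)$, $q$ is the growth exponent of the Lagrangian, and $\cX_1^{2/3},\cX_2^{2/5}$ have exponential moments. Their Theorem 1.2 gives the homogenization rate $\sqrt\ep\,\psi(1/\ep)$ at time $1$. Their Conjecture 1 asserts that the exponent $1/2$ is optimal. Their hypotheses exclude \eqref{eq:KPZ}.

Part of the loss in \eqref{eq:old} comes from pointwise bounds on the speed of optimal curves. Such bounds cannot be uniform in time, even for bounded potentials \cite{KKS}. Another part comes from Alexander's method \cite{A97} for comparing the mean of a subadditive quantity with its limit. In first-passage percolation, this method gives $\sqrt{n\log n}$ from Gaussian concentration at scale $\sqrt n$ \cite{DK}. For directed lattice models with independent weights, the loss relative to the concentration scale was reduced to $\log\log n$ in \cite{A11,AZ}. Here we need an argument with no loss.

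\subsection{Settings}
Let $L=L(x,t,v,\omega)$ and $\nu=\nu_t(\omega)\ge1$ be measurable random fields. For an interval $I$, put $\nu(I)=\int_I\nu_s\dd s$. Let $\sF_I$ be generated by $L(\cdot,t,\cdot)$ for $t\in I$ and by $\nu(J)$ for $J\subset I$. We assume the following.
\begin{enumerate}
\item[(H0)] The law of $(L(\cdot+y,\cdot+s,\cdot),\nu_{\cdot+s})$ does not depend on $(y,s)$. For every $a\in\R$, the $\sigma$-fields $\sF_{(-\infty,a]}$ and $\sF_{[a+1,\infty)}$ are independent.
\item[(H1)] $L$ is continuous in $(x,t,v)$ and convex in $v$, and $H$ is its Legendre transform.
\item[(H2)] There are $q>1$, $N_1\ge1$ and $c_0,C_0>0$ such that
\[
N_1^{-1}|v|^q-\nu_t\le L(x,t,v)\le N_1|v|^q+\nu_t,\qquad \E e^{c_0\nu([0,1])}\le C_0 .
\]
\end{enumerate}
We call $(d,q,N_1,c_0,C_0)$ the \emph{data}. The main theorems of \cite{GJTZ} assume all of this, and also
\begin{equation}\label{eq:osc}
|L(x,t,v)-L(y,s,w)|\le C|v-w|(|v|^{q-1}+|w|^{q-1}+1)+\nu_t+\nu_s .
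\end{equation}
We do not assume \eqref{eq:osc}. It fails, for example, for $H=a(x,t)|p|^2$ with $a$ nonconstant.

The action and the metric are
\[
\cA(\gamma;I)=\int_IL(\gamma,s,\dot\gamma)\dd s,\qquad
m(x,s;y,t)=\inf\{\cA(\gamma;[s,t]):\gamma(s)=x,\ \gamma(t)=y\}.
\]
Write $m(y,t)=m(0,0;y,t)$ and $h(y,t)=\E m(y,t)$. By stationarity $h$ is subadditive, so
\[
\ol L(v):=\lim_{t\to\infty}\frac{h(tv,t)}t=\inf_{t>0}\frac{h(tv,t)}t
\]
exists and is convex. Its Legendre transform is $\ol H$.

Solutions are given by the optimal control formula, as in \cite{GJTZ}. Thus the solutions of $u^\ep_t+H(\frac x\ep,\frac t\ep,Du^\ep)=0$ and $\ol u_t+\ol H(D\ol u)=0$ with Lipschitz initial datum $g$ are
\[
u^\ep(x,t)=\inf_y\Big\{g(y)+\ep\, m\big(\tfrac y\ep,0;\tfrac x\ep,\tfrac t\ep\big)\Big\},\qquad
\ol u(x,t)=\inf_y\Big\{g(y)+t\ol L\big(\tfrac{x-y}t\big)\Big\}.
\]
Problem \eqref{eq:HJ} is the case $\ep=1$, $g=0$, in which $\ol u=-t\ol H(0)$.

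\subsection{Main results}
Assumptions (H0)--(H2) are in force throughout.

\begin{thm}\label{thm:1}
Let $u$ solve \eqref{eq:HJ}. For all $t\ge1$ and $R\ge0$,
\[
\sup_{|x|\le R}\Big|\frac{u(x,t)}t+\ol H(0)\Big|\le\frac1{\sqrt t}\Big(C\sqrt{\log(2+R/\sqrt t)}+\cX\Big),
\]
where the random variable $\cX=\cX_{t,R}\ge0$ satisfies
\begin{equation}\label{eq:tail}
\bP(\cX>\lambda)\le C\exp\big(-c\min\{\lambda^2,\lambda\sqrt t\}\big)\qquad\text{for all }\lambda\ge0.
\end{equation}
The constants $c,C>0$ depend only on the data.
\end{thm}

\begin{thm}\label{thm:2}
Let $g$ be $\Lambda$-Lipschitz, $0<\ep\le t$ and $R\ge0$. There is $\cX\ge0$, satisfying \eqref{eq:tail} with $t/\ep$ in place of $t$, such that
\begin{enumerate}[\rm(i)]
\item $\sup_{|x|\le R}(u^\ep-\ol u)(x,t)\le\sqrt{\ep t}\,\big(C\sqrt{\log(2+R/\sqrt{\ep t})}+\cX\big)$;
\item $\sup_{|x|\le R}(\ol u-u^\ep)(x,t)\le\sqrt{\ep t}\,\big(C\sqrt{\log(2+(R+t)/\ep)}+\cX\big)$;
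\item if $g$ is convex, the bound in {\rm(i)} holds for $|u^\ep-\ol u|$.
\end{enumerate}
The constants depend only on the data and $\Lambda$.
\end{thm}

The corresponding estimate for the metric is the following. We write $\jb v=\max\{1,|v|\}$.

\begin{thm}\label{thm:3}
For all $v\in\R^d$ and $t\ge1$,
\begin{equation}\label{eq:bias}
0\le\E m(tv,t)-t\ol L(v)\le C\jb v^q\sqrt t .
\end{equation}
Moreover, $\cX=\jb v^{-q}t^{-1/2}|m(tv,t)-t\ol L(v)|$ satisfies \eqref{eq:tail}. The constants depend only on the data.
\end{thm}

These rates cannot be improved by any factor tending to zero. In particular, Conjecture~1 of \cite{GJTZ} holds, even among environments that are mixing in space.

\begin{thm}\label{thm:4}
Let $\theta(t)>0$ tend to $0$ as $t\to\infty$. Each of the following occurs in some environment satisfying all the hypotheses of \cite{GJTZ}, with $q=2$ and $\nu$ constant.
\begin{enumerate}[\rm(i)]
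\item $\sqrt t\,\big(u(0,t)/t+\ol H(0)\big)$ converges in law to a nondegenerate Gaussian.
\item The environment is mixing in space and, for some $t_k\to\infty$ and $R_k=t_k^3$, with probability tending to one,
\[
\Big|\frac{u(0,t_k)}{t_k}+\ol H(0)\Big|\ge\frac{\theta(t_k)}{\sqrt{t_k}},\qquad
\sup_{|x|\le R_k}\Big|\frac{u(x,t_k)}{t_k}+\ol H(0)\Big|\ge\theta(t_k)\sqrt{\frac{\log R_k}{t_k}} .
\]
\item The environment is mixing in space and, for some bounded Lipschitz $g$ and some $\ep_k\to0$, with probability tending to one,
\[
\ol u(0,1)-u^{\ep_k}(0,1)\ge\theta(1/\ep_k)\sqrt{\ep_k|\log\ep_k|}.
\]
\end{enumerate}
\end{thm}

Since \eqref{eq:osc} is not needed, we can also treat \eqref{eq:KPZ}. Its solution with zero initial datum is
\[
U(x,t)=\inf_{\gamma(t)=x}\Big\{\int_0^tK^*(\dot\gamma)\dd s-\int_0^tf(\gamma)\cdot\mathrm dB\Big\},
\]
where $K^*$ is the Legendre transform and the last integral is defined by integration by parts.

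\begin{cor}\label{cor:KPZ}
Let $K$ be convex, with $C^{-1}|p|^{q'}-C\le K(p)\le C|p|^{q'}+C$ for some $q'>1$. Let $B$ be a standard Brownian motion in $\R^n$. Let $f\in C^1(\R^d;\R^n)$ be deterministic, with $f$ and $Df$ bounded, and suppose that $f(x)\cdot f(y)$ depends only on $x-y$. Then there is a constant $\ol K$ such that the estimate of Theorem~\ref{thm:1} holds for $U(x,t)/t+\ol K$, with constants depending on $K$ and $f$.
\end{cor}

This covers finite sums of forcing terms $a_k(\cos(k\cdot x)\dot B_k+\sin(k\cdot x)\dot B_k')$ with arbitrary $k\in\R^d$. It does not cover general time-independent random profiles $f$, for which (H0) fails, or noise that is unbounded in $x$.

\medskip
The proof has three main ingredients.

The first is a pair of exponential inequalities that compare the metric with a penalized metric (Theorem~\ref{thm:conc}). They are in the spirit of the dual forms of the weak transport inequalities of Marton and Samson \cite{Ma,Sa}. We give a direct martingale proof, using the device from \cite{GJTZ} of deleting two adjacent time slabs.

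The second is a form of Alexander's argument with no loss (Theorem~\ref{thm:mean}). Skeletons and the use of Carath\'eodory's theorem come from \cite{A97}. Coarse-graining at a scale set by the efficient increments appears in \cite{A11,AZ}. Our cells have the shape of a sublevel set of the tilted effective Lagrangian, and their size is a fixed fraction of it. Each step of a skeleton then has bounded entropy. The cost of crossing a cell is controlled by the unknown error at a smaller time, and can be absorbed.

The third is a mean-square bound on the energy of optimal curves over unit time intervals (Theorem~\ref{thm:reg}). It replaces pointwise bounds on the speed. We start from a reverse H\"older inequality along optimal curves, as in \cite{CC}, and deduce a small algebraic rate. We then use this rate to improve the regularity, following the general strategy of \cite{AL,AS}.

\subsection*{Notations}
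Constants $c,C>0$ depend only on the data and may change from line to line. Subscripts indicate further dependence. The closed ball of radius $R$ about $0$ is $B_R$, and $\D=\{1,2,4,\dots\}$. A \emph{dyadic interval} is an interval $[ir,(i+1)r]$ with $r\in\D$ and $i\in\Z$. We put
\[
\xi_j=\nu([j-1,j]),\qquad\bar\nu=\E\xi_1,\qquad\cN_t=\nu([0,t])-\bar\nu t .
\]
For a curve $\gamma$ and $I=[a,b]$, the mean velocity and the energy are
\[
v_I=\frac{\gamma(b)-\gamma(a)}{b-a},\qquad\cE(I)=\int_I(|\dot\gamma|^q+\nu_s)\dd s,\qquad\cE_j=\cE([j-1,j]).
\]
The tilted Lagrangian is $L_p=L-p\cdot v+\ol H(p)$. The associated quantities are $\cA_p$, $m_p$, $h_p$ and $\ol L_p$. Note that $\ol L_p(v)\ge0$, with equality if and only if $p\in\partial\ol L(v)$.

\subsection*{Organization of the paper}
Sections~\ref{sec:conc}, \ref{sec:mean} and \ref{sec:reg} contain the three ingredients, in that order. Section~\ref{sec:proofs} deduces the results stated above. Appendix~\ref{app} records the classical theorems that we use.

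\section{Concentration estimates for the penalized metric}\label{sec:conc}

For $t\in\N$, $\beta>0$ and a curve $\gamma$ on $[0,t]$, define
\[
b_j(\gamma)=\int_{j-1}^j\big(N_1|\dot\gamma|^q+\nu_s-L(\gamma,s,\dot\gamma)\big)\dd s,\qquad
\cP_\beta(\gamma)=\sum_{j=1}^t\frac{4\beta b_j^2}{1+4\beta b_j}.
\]
By (H2), $0\le b_j\le2N_1\cE_j$. Hence
\begin{equation}\label{eq:pen}
0\le\cP_\beta(\gamma)\le C\beta^\alpha\sum_{j=1}^t\cE_j^{1+\alpha}\qquad\text{for }0\le\alpha\le1 .
\end{equation}
Let $m^\beta$ and $m_p^\beta$ be the metrics of $\cA+\cP_\beta$ and $\cA_p+\cP_\beta$. This section is devoted to the following result.

\begin{thm}\label{thm:conc}
Let $t\in\N$, $\beta>0$ and $p\in\R^d$. Let $\Gamma\subset W^{1,q}([0,t];\R^d)$ be nonempty and deterministic. Put $Z=\inf_\Gamma\cA_p$ and $Z^\beta=\inf_\Gamma(\cA_p+\cP_\beta)$. Then
\begin{equation}\label{eq:conc}
\E e^{-\beta(Z^\beta-\cN_t)}\le e^{-\beta\E Z},\qquad\E e^{\beta(Z-\cN_t)}\le e^{\beta\E Z^\beta}.
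\end{equation}
\end{thm}

When both endpoints are fixed, the tilt is a constant. So \eqref{eq:conc} also applies to $m$ and $m^\beta$.

\subsection{Basic bounds}
Our functionals are continuous on the separable space $W^{1,q}$, so infima may be taken over countable families. In particular, almost minimizing curves can be chosen measurably from a countable set. By Tonelli's theorem, $m$ is attained and is continuous in its spatial endpoints. We call a minimizer with fixed endpoints an \emph{optimal curve}.

Jensen's inequality and comparison with a straight segment give
\begin{align}
&|I|\jb{v_I}^q\le\cE(I),\qquad\int_I|\dot\gamma|\dd s\le\cE(I)&&\text{for every curve},\label{eq:E1}\\
&\cE(I)\le C\big(|I||v_I|^q+\nu(I)\big)&&\text{for optimal curves}.\label{eq:E2}
\end{align}
In the same way,
\begin{equation}\label{eq:Lbar}
N_1^{-1}|v|^q-\bar\nu\le\ol L(v)\le h(tv,t)/t\le N_1|v|^q+\bar\nu .
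\end{equation}
By convexity, $|p|\le C\jb v^{q-1}$ for $p\in\partial\ol L(v)$. Young's inequality gives
\begin{equation}\label{eq:coer}
c\,\cE(I)-C_\Lambda\nu(I)\le\cA_p(\gamma;I)\le C_\Lambda\cE(I)\qquad\text{for }|p|\le\Lambda .
\end{equation}

Let $r\ge1$, and let $X_i\ge0$ be $\sF_{[(i-1)r,ir]}$-measurable. The $X_i$ with indices of the same parity are independent. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:prod}
\E\prod_{i=1}^nX_i^{1/2}\le\prod_{i=1}^n(\E X_i)^{1/2}.
\end{equation}
Together with (H2), this yields
\begin{equation}\label{eq:N}
\E e^{\beta\cN_t}\le Ce^{C\beta^2t}\qquad\text{for }|\beta|\le c,\ t\ge0 .
\end{equation}
Truncating $\xi_j$ at $t^{1/8}$ and applying Hoeffding's inequality to each parity class, we also get
\begin{equation}\label{eq:xi2}
\bP\Big(\sum_{j=1}^t\xi_j^2>Ct\Big)\le Ce^{-t^c}\qquad\text{for }t\in\N .
\end{equation}

We use two changes of variables.
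\begin{enumerate}
\item[(S1)] For $V\ge1$, the Lagrangian $V^{-q}L(Vx,t,Vv)$ satisfies (H0)--(H2) with the same $\nu$ and data. Its metric is $V^{-q}m(Vy,t)$, and its effective Lagrangian is $V^{-q}\ol L(Vv)$.
\item[(S2)] For $\rho\in[1,2]$, the pair $(L(\rho x,\rho t,v),\nu_{\rho t})$ satisfies (H0)--(H2) with $c_0/2$ in place of $c_0$. Its metric is $\rho^{-1}m(\rho y,\rho t)$, and its effective Lagrangian is $\ol L$.
\end{enumerate}
The first reduces estimates to $|v|\le1$. The second reduces times $t\ge1$ to $t\in\D$.

\subsection{Proof of Theorem~\ref{thm:conc}}
We can write $\cA_p-\cN_t=G-\sum_jb_j$ with $G:\Gamma\to\R$ deterministic. Consider arrays $y=(y_j(\gamma))$ such that $y_j(\gamma)$ is $\sF_{[j-1,j]}$-measurable, $0\le y_j\le\beta b_j$ for $1\le j\le t$, and $y_0=y_{t+1}=0$. Put
\[
S(y)=\sup_{\gamma\in\Gamma}\Big(\sum_jy_j(\gamma)-\beta G(\gamma)\Big).
\]
This lies between $S(0)$ and $S(\beta b)=-\beta(Z-\cN_t)$, so it is integrable by \eqref{eq:coer}.

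Let $\phi(x)=x/(1+x)$ and $\ell(x)=\frac12\phi(2x)$. For $0\le k\le t$, let $O_k$ be the operation that applies $\ell$ to $y_k$ and $y_{k+1}$. We have $\ell(\ell(x))=x/(1+4x)$. So applying all of $O_0,\dots,O_t$ to $\beta b$, in any order, gives an array with $S=-\beta(Z^\beta-\cN_t)$.

\step1 Fix $y$ and $k$. Let $T$ be the value of $S$ when $y_k$ and $y_{k+1}$ are replaced by $0$. Put $Y=S(y)-T\ge0$ and $Y'=S(O_ky)-T$. We claim that
\begin{equation}\label{eq:YY}
Y'\le\phi(Y)\le\min\{\log(1+Y),\,1-e^{-Y}\}.
\end{equation}
Let $r(\gamma)\ge0$ be the amount by which $\gamma$ falls short of the supremum defining $T$. Then $y_k+y_{k+1}\le Y+r$. Since $\phi$ is concave, increasing and $1$-Lipschitz on $[0,\infty)$,
\[
\ell(y_k)+\ell(y_{k+1})-r\le\phi(y_k+y_{k+1})-r\le\phi(Y+r)-r\le\phi(Y).
\]
Taking the supremum over $\gamma$ gives the first inequality in \eqref{eq:YY}. The second is elementary.

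\step2 Let $\E_k$ denote conditional expectation given $\sF_{(-\infty,k]}$. The variable $T$ is measurable with respect to $\sF_{(-\infty,k-1]}\vee\sF_{[k+1,\infty)}$, and $\sF_{[k+1,\infty)}$ is independent of $\sF_{(-\infty,k]}$. Hence $\E_kT=\E_{k-1}T$. By Jensen's inequality and \eqref{eq:YY},
\[
\E_{k-1}e^{\E_kY'}\le1+\E_{k-1}Y\le e^{\E_{k-1}Y},\qquad
\E_{k-1}e^{-\E_kY}\le1-\E_{k-1}Y'\le e^{-\E_{k-1}Y'}.
\]
Multiply these by $e^{\E_{k-1}T}$ and $e^{-\E_{k-1}T}$, respectively, and take expectations:
\[
\E e^{\E_kS(O_ky)}\le\E e^{\E_{k-1}S(y)},\qquad\E e^{-\E_kS(y)}\le\E e^{-\E_{k-1}S(O_ky)}.
\]
For every array, $\E_tS=S$ and $\E_{-1}S=\E S$. Applying the operations in the order $O_0,\dots,O_t$ and chaining the first inequality gives the first bound in \eqref{eq:conc}. Applying them in the order $O_t,\dots,O_0$ and chaining the second gives the other bound. \qed

\section{The mean of the metric and its ergodic limit}\label{sec:mean}

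Define
\[
\Delta(t)=\sup_{v\in\R^d}\frac{h(tv,t)-t\ol L(v)}{\jb v^q},\qquad\Delta(0)=0 .
\]
This function is subadditive, and $0\le\Delta(t)\le Ct$ by \eqref{eq:Lbar}. We show that it is controlled by the mean cost of the penalty.

\begin{thm}\label{thm:mean}
Let $\alpha\in(0,1]$ and $\chi=1/(1+\alpha)$. Suppose that, for every $\Lambda\ge1$, all environments with the given data satisfy
\begin{equation}\label{eq:Pa}
\E m^\beta(tv,t)\le h(tv,t)+C_\Lambda\beta^\alpha t\qquad\text{for }|v|\le\Lambda,\ \beta>0,\ t\in\D .
\end{equation}
Then $\Delta(t)\le Ct^\chi$ for all $t>0$. The constant depends only on the data, $\alpha$ and the constants in \eqref{eq:Pa}.
\end{thm}

We will verify \eqref{eq:Pa} first for a small $\alpha$ and then for $\alpha=1$. In the next two lemmas we assume \eqref{eq:Pa} and take
\[
t\in\D,\qquad0<s\le t,\qquad T=t+2s+2 .
\]

\subsection{Skeletons with adapted cells}

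\begin{lem}\label{lem:dual}
If $|p|\le\Lambda$, then
$a_p:=\inf_yh_p(y,T)\le C_\Lambda\big(\Delta(s)+T^\chi\log(T/s)\big)$.
\end{lem}

\begin{proof}
Constants in this proof may depend on $\Lambda$. Put $\beta=T^{-\chi}$ and $\delta=T^{\chi-1}\le1$, so that $\beta T\delta=\beta^{1+\alpha}T=1$. Fix a zero $v_0$ of $\ol L_p$.

The set $\cK=\{\ol L_p\le\delta\}$ is compact and convex, has nonempty interior, and lies in $B_C$. By John's theorem, there are $v_*\in\R^d$ and an invertible matrix $A$ such that $P=A[-\frac12,\frac12]^d$ satisfies
\[
v_*+P\subset\cK\subset v_*+d^{3/2}P .
\]
The cells $z+sP$, with $z\in sA\Z^d$, cover $\R^d$. For such $z$ define
\[
\zeta(z)=\E\inf\{m_p(x,0;y,t):x\in sP,\ y\in z+sP\},\qquad w_z=(z+2sv_*)/T .
\]

\step1 We show that
\begin{equation}\label{eq:sum1}
\sum_ze^{-\beta\zeta(z)/2}\ge c .
\end{equation}
Let $n\in\D$. For a curve starting at $0$, record cells $z_i+sP$ that contain it at the times $it$, with $z_0=0$. The functional $\cA_p+\cP_\beta-\cN_{nt}$ is a sum of contributions from the $n$ blocks $[(i-1)t,it]$. Bound each contribution below by its infimum over the curves that join the two recorded cells. Now sum over $z_1,\dots,z_n$, and use \eqref{eq:prod}, stationarity and the first bound in \eqref{eq:conc}. This gives
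\[
\E\exp\Big(-\frac\beta2\big(m_p^\beta(ntv_0,nt)-\cN_{nt}\big)\Big)\le\Big(\sum_ze^{-\beta\zeta(z)/2}\Big)^n .
\]
By Jensen's inequality and \eqref{eq:Pa}, the left side is at least $\exp(-\frac\beta2h_p(ntv_0,nt)-Cn)$. Since $h_p(ntv_0,nt)/n\to t\ol L_p(v_0)=0$, taking $n$th roots gives \eqref{eq:sum1}.

\step2 We show that
\begin{equation}\label{eq:ext}
h_p(Tw_z,T)\le\zeta(z)+C\big(\Delta(s)+T^\chi\big).
\end{equation}
Choose a curve on $[0,t]$ that comes within $1$ of the infimum in $\zeta(z)$. Its endpoints $X\in sP$ and $Y\in z+sP$ can be taken countably valued and $\sF_{[0,t]}$-measurable. Extend the curve by constants on $[-1,0]$ and $[t,t+1]$. The expected cost of this is at most $C$.

Next join $(-sv_*,-s-1)$ to $(X,-1)$, and $(Y,t+1)$ to $(z+sv_*,t+s+1)$, by optimal curves. Their mean velocities are $v_*+X/s$ and $v_*-(Y-z)/s$, and both lie in $v_*+P\subset\cK$. The environment on each of these two time intervals is independent of $(X,Y)$. So each piece has expected tilted action at most
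\[
\sup_{w\in\cK}h_p(sw,s)\le s\delta+C\Delta(s)\le T^\chi+C\Delta(s).
\]
The whole curve has deterministic endpoints, duration $T$ and displacement $Tw_z$. This proves \eqref{eq:ext}.

\step3 By convexity, $\{\ol L_p\le k\delta\}\subset v_0+k(\cK-v_0)$ for $k\ge1$. This set lies in a translate of $kd^{3/2}P$. The points $w_z$ form a translate of $(s/T)A\Z^d$, so at most $C(kT/s)^d$ of them lie in it. Therefore
\[
\sum_ze^{-\ol L_p(w_z)/(4\delta)}\le C(T/s)^d .
\]
We also have $h_p(Tw_z,T)\ge\frac12a_p+\frac12T\ol L_p(w_z)$. Inserting this and \eqref{eq:ext} in \eqref{eq:sum1}, we obtain
\[
c\le C(T/s)^d\exp\big(-\tfrac14\beta a_p+C\beta\Delta(s)\big).
\]
Since $T/s\ge3$, taking logarithms proves the lemma.
\end{proof}

\subsection{Convexification and absorption}

\begin{lem}\label{lem:convex}
For every $n\in\N$,
\[
\Delta(nT)\le Cn\big(\Delta(s)+T^\chi\log(T/s)\big)+C\Delta(T).
\]
\end{lem}

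\begin{proof}
The change of variables (S1) does not increase $\Delta$, because $\jb{Vw}\le V\jb w$. It therefore suffices to bound $h(nTv,nT)-nT\ol L(v)$ for $|v|\le1$.

Let $R_0\ge2$, and let $F$ be the convex envelope on $B_{R_0}$ of $w\mapsto h(Tw,T)/T$. By \eqref{eq:Lbar}, $|F|\le C$ on $B_2$. So $F$ has a subgradient $p$ at $v$ with $|p|\le\Lambda$, where $\Lambda$ does not depend on $R_0$. Using \eqref{eq:Lbar} again, fix $R_0$, depending only on the data, such that $h_{p'}(Tw,T)>h_{p'}(0,T)$ whenever $|p'|\le\Lambda$ and $|w|>R_0$. Then
\[
TF(v)\le\inf_{|w|\le R_0}\{h(Tw,T)+Tp\cdot(v-w)\}=a_p+T(p\cdot v-\ol H(p))\le a_p+T\ol L(v).
\]
By Carath\'eodory's theorem, there is a convex combination $v=\sum_{i=0}^d\lambda_iw_i$, with $w_i\in B_{R_0}$, such that
\[
\sum_i\lambda_ih(Tw_i,T)\le T\ol L(v)+a_p+1 .
\]
Write $n\lambda_i=n_i+\vartheta_i$ with $n_i=\lfloor n\lambda_i\rfloor$. Then $k=\sum_i\vartheta_i$ is an integer and $0\le k\le d$. Put $w=k^{-1}\sum_i\vartheta_iw_i$ if $k>0$, and $w=0$ otherwise. By convexity of $\ol L$,
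\[
kh(Tw,T)\le kT\ol L(w)+dR_0^q\Delta(T)\le\sum_i\vartheta_ih(Tw_i,T)+C\Delta(T).
\]
Subadditivity now gives
\[
h(nTv,nT)\le\sum_in_ih(Tw_i,T)+kh(Tw,T)\le nT\ol L(v)+n(a_p+1)+C\Delta(T).
\]
Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Fix $\tau_*>0$ and put $\Theta=\sup_{0<\tau\le\tau_*}\tau^{-\chi}\Delta(\tau)<\infty$. Let $n_0\in\N$ and $\eta\in(0,1)$ be chosen below.

For $16n_0\le\tau\le\tau_*$, take $t\in\D$ with $\tau/(8n_0)<t\le\tau/(4n_0)$, and let $s=\eta t$. Then $T\le4t\le\tau/n_0$ and $n:=\lfloor\tau/T\rfloor\le8n_0$. By Lemma~\ref{lem:convex},
\[
\Delta(\tau)\le\Delta(nT)+\Delta(\tau-nT)\le C_1\big(n_0\eta^\chi+n_0^{-\chi}\big)\Theta\tau^\chi+C_1n_0\log(4/\eta)\,\tau^\chi,
\]
with $C_1$ independent of $n_0,\eta,\tau_*$. Choose $n_0$ and then $\eta$ such that $C_1(n_0\eta^\chi+n_0^{-\chi})\le\frac12$. For $\tau<16n_0$ use $\Delta(\tau)\le C\tau$. We obtain $\Theta\le\frac12\Theta+C$, uniformly in $\tau_*$.
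\end{proof}

\section{Mean-square regularity of the optimal curves}\label{sec:reg}

The aim of this section is the following estimate.

\begin{thm}\label{thm:reg}
There is $\kappa\in(0,1)$, depending only on the data, with the following property. For $\Lambda\ge1$ and $t\in\D$ there is an event $G_t$ with $\bP(G_t^c)\le C_\Lambda e^{-t^\kappa}$. On $G_t$ we have $\nu([0,t])\le2\bar\nu t$, and every optimal curve on $[0,t]$ with endpoints in $B_{\Lambda t}$ satisfies
\[
\sum_{j=1}^t\cE_j^2\le C_\Lambda t .
\]
\end{thm}

\subsection{A small gain of integrability and a first rate}

\begin{lem}\label{lem:geh}
There is $\alpha\in(0,1)$, depending only on the data, such that every optimal curve on $[0,t]$, $t\in\D$, satisfies
\[
\sum_{j=1}^t\cE_j^{1+\alpha}\le Ct|v_{[0,t]}|^{q(1+\alpha)}+C\sum_{j=1}^t\xi_j^2 .
\]
\end{lem}

\begin{proof}
This is Gehring's argument. Let $f$ and $\xi$ be the functions on $[0,t)$ equal to $\cE_j$ and $\xi_j$ on $[j-1,j)$. For a dyadic interval $J$, \eqref{eq:E1} gives $|v_J|\le\fint_Jf^{1/q}$. So by \eqref{eq:E2},
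\[
\fint_Jf\le C\Big(\fint_Jf^{1/q}\Big)^q+C\fint_J\xi .
\]
Let $\lambda\ge\lambda_0:=\fint_0^tf$. The maximal dyadic intervals $J\subset[0,t]$ with $\fint_Jf>\lambda$ cover $\{f>\lambda\}$ and satisfy $\fint_Jf\le2\lambda$. On each of them, either $\fint_Jf^{1/q}\ge c\lambda^{1/q}$ or $\fint_J\xi\ge c\lambda$. Discard the part of $J$ where the integrand is below half of this lower bound, and sum over $J$. With a smaller $c$, we get
\[
\int_{\{f>\lambda\}}f\le2\lambda\sum_J|J|\le C\lambda^{1-1/q}\int_{\{f>c\lambda\}}f^{1/q}+C\int_{\{\xi>c\lambda\}}\xi .
\]
Multiply by $\alpha\lambda^{\alpha-1}$ and integrate over $\lambda>\lambda_0$:
\[
\int f^{1+\alpha}\le t\lambda_0^{1+\alpha}+C\alpha\int f^{1+\alpha}+C\int\xi^{1+\alpha}.
\]
Here $C$ is independent of $\alpha\in(0,1)$. Choose $\alpha$ with $C\alpha\le\frac12$. To conclude, bound $\lambda_0$ by \eqref{eq:E2}, and use Jensen's inequality and $\xi\ge1$.
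\end{proof}

By \eqref{eq:pen}, hypothesis \eqref{eq:Pa} holds with this $\alpha$. Hence $\Delta(t)\le Ct^\chi$ with $\chi=1/(1+\alpha)$. We put $\sigma=(1-\chi)/3\in(0,\frac16)$.

\begin{lem}\label{lem:box}
There is $\kappa_0\in(0,1)$ such that, for $r\in\D$, the following holds with probability at least $1-Ce^{-r^{\kappa_0}}$. Let $J=[a,b]\subset[0,r]$ be any interval with integer endpoints and $|J|\ge r^{\sigma/2}$. Then, for all $x,y\in B_{r^2}$ and with $v=(y-x)/|J|$,
\[
\nu(J)\le2\bar\nu|J|,\qquad\big|m(x,a;y,b)-|J|\ol L(v)\big|\le\jb v^q|J|^{1-\sigma}.
\]
\end{lem}

\begin{proof}
Let $t\in\D$, $|v|\le1$ and $\beta=t^{-\chi}$. By \eqref{eq:conc}, \eqref{eq:Pa} and the bound on $\Delta$,
\[
\E e^{\beta(m(tv,t)-\cN_t-t\ol L(v))}\le C,\qquad\E e^{-\beta(m^\beta(tv,t)-\cN_t-t\ol L(v))}\le1 .
\]
Outside the event in \eqref{eq:xi2}, Lemma~\ref{lem:geh} gives $m^\beta-m\le C\beta^\alpha t=Ct^\chi$. We have $\beta t^{1-2\sigma}=t^\sigma$ and $1-2\sigma>\frac23$. So Markov's inequality and \eqref{eq:N} yield
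\begin{equation}\label{eq:first}
\bP\big(|m(tv,t)-t\ol L(v)|>C\jb v^qt^{1-2\sigma}\big)\le Ce^{-t^c}.
\end{equation}
By (S1) and (S2), this holds for all $v\in\R^d$ and $t\ge1$.

We may assume that $r$ is large. Apply \eqref{eq:first} to all pairs of integer points in $B_{2r^2}\times[-1,r+1]$ whose times differ by at least $r^{\sigma/2}-2$. Require also that $\xi_j\le r^{\sigma/4}$ for $0\le j\le r+1$, and that $\nu(J)\le2\bar\nu|J|$ for the intervals in the statement. These are polynomially many conditions, and each fails with probability at most $Ce^{-r^c}$.

Suppose that they all hold. Let $x',y'\in\Z^d$ be nearest to $x,y$. Inserting straight segments of duration one gives
\[
m(x',a-1;y',b+1)-Cr^{\sigma/4}\le m(x,a;y,b)\le m(x',a+1;y',b-1)+Cr^{\sigma/4}.
\]
The velocities $v_\pm=(y'-x')/(|J|\pm2)$ are within $C\jb v/|J|$ of $v$. Hence $(|J|\pm2)\ol L(v_\pm)$ is within $C\jb v^q$ of $|J|\ol L(v)$. The total error is at most $C\jb v^q|J|^{1-2\sigma}$, which is at most $\jb v^q|J|^{1-\sigma}$ for large $r$.
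\end{proof}

\subsection{Good intervals}
Call a site $(z,a)\in r\Z^d\times r\Z$ \emph{$r$-good} if the environment shifted by $(z,a)$ has the property in Lemma~\ref{lem:box}. This event belongs to $\sF_{[a,a+r]}$. Given a curve $\gamma$, the \emph{site} of a dyadic interval $[a,a+r]$ is the point $(z,a)$ with $\gamma(a)\in z+[0,r)^d$. The interval is \emph{good} if its site is $r$-good, and \emph{bad} otherwise.

The next count is of the kind used for greedy lattice animals \cite{CGGK}.

\begin{lem}\label{lem:bad}
For $Q\ge1$ there is $r_0=r_0(Q)$ such that, for $t\in\D$, the following holds with probability at least $1-Ce^{-t^c}$. For every $r\in\D\cap[r_0,t]$, every curve on $[0,t]$ with $|\gamma(0)|\le Qt$ and length at most $Qt$ has at most $tr^{-3}$ bad intervals of length $r$.
\end{lem}

\begin{proof}
Put $n=t/r$ and $k=\lceil tr^{-3}/2\rceil$. Then $1\le n/k\le2r^2$. If the conclusion fails for $r$, some such curve has $k$ pairwise nonadjacent bad intervals. Their sites $(rz_i,ra_i)$, listed in order of time, satisfy
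\[
|z_1|_1+\sum_{i<k}|z_{i+1}-z_i|_1\le C_Qn ,
\]
where we take $C_Q\in\N$. The number of such lists is at most
\[
\binom nk2^{dk}\binom{C_Qn+dk}{dk}\le(C_Q'r^2)^{(d+1)k}.
\]
For a fixed list, the $k$ events that its sites are not $r$-good are independent. So for $r\ge r_0$ the probability of failure is at most $\exp(-\frac12kr^{\kappa_0})$. Finally, $kr^{\kappa_0}\ge(kr^3)^{\kappa_0/3}\ge(t/2)^{\kappa_0/3}$, and there are at most $1+\log_2t$ values of $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Constants in this proof may depend on $\Lambda$. Let $\gamma$ be an optimal curve as in the statement, and let $p\in\partial\ol L(v_{[0,t]})$. Then $|p|\le C$. By \eqref{eq:E2} and \eqref{eq:coer}, there is $Q\ge\Lambda$, independent of $\gamma$, such that
\begin{align}
\cE([0,t])&\le Qt&&\text{if }\nu([0,t])\le2\bar\nu t,\label{eq:Q1}\\
\cA_p(\gamma;J)&\ge c\,\cE(J)&&\text{if }\nu(J)\le2\bar\nu|J|\text{ and }\cE(J)>Q|J|.\label{eq:Q2}
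\end{align}
Call a dyadic interval $J\subset[0,t]$ \emph{heavy} if $\cE(J)>Q|J|$.

Take $r_0\ge2Q+\sqrt d$ as in Lemma~\ref{lem:bad}. For $t<r_0$ put $G_t=\emptyset$. For $t\ge r_0$, let $G_t$ be the event that $(0,0)$ is $t$-good, that $\sum_{j\le t}\xi_j^2\le Ct$, and that the conclusion of Lemma~\ref{lem:bad} holds. It has the required probability. We work on $G_t$. By \eqref{eq:Q1} and \eqref{eq:E1}, Lemma~\ref{lem:bad} applies to $\gamma$.

\step1 Let $J$ be a good interval of length $r\ge r_0$ with $\cE(J)\le2Qr$. We claim that
\begin{equation}\label{eq:local}
\cE_j\le Cr^{\sigma/2}\qquad\text{whenever }[j-1,j]\subset J .
\end{equation}
On $J$, the curve stays within $(2Q+\sqrt d)r\le r^2$ of the spatial position of the site of $J$. So every dyadic $I\subset J$ with $|I|\ge r^{\sigma/2}$ satisfies
\begin{equation}\label{eq:good}
\nu(I)\le2\bar\nu|I|,\qquad\big|\cA(\gamma;I)-|I|\ol L(v_I)\big|\le|I|^{-\sigma}\cE(I).
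\end{equation}
Let $I'\subset I\subset J$ be dyadic, with $|I'|\ge r^{\sigma/2}$ and $|I|\le2|I'|^{1+\sigma}$. Split $I$ into intervals $I_i$ of length $|I'|$, and take $p'\in\partial\ol L(v_I)$. By additivity of the action and \eqref{eq:good},
\[
\sum_i|I'|\ol L_{p'}(v_{I_i})=\sum_i|I'|\ol L(v_{I_i})-|I|\ol L(v_I)\le2|I'|^{-\sigma}\cE(I).
\]
All terms on the left are nonnegative, so $\ol L_{p'}(v_{I'})\le4\cE(I)/|I|$. Young's inequality gives $\ol L_{p'}(w)\ge c|w|^q-C\jb{v_I}^q$. With \eqref{eq:E1} and \eqref{eq:E2}, we conclude that
\[
\cE(I')/|I'|\le C\,\cE(I)/|I| .
\]
Let $\ell_k$ be the least element of $\D$ that is at least $r^{\max\{(1+\sigma)^{-k},\,\sigma/2\}}$. Then $\ell_0=r$ and $\ell_{k-1}\le2\ell_k^{1+\sigma}$. Apply the last inequality along the dyadic intervals of lengths $\ell_0,\ell_1,\dots$ that contain $[j-1,j]$. After a number of steps that depends only on $\sigma$, we have $\ell_k\le2r^{\sigma/2}$. This proves \eqref{eq:local}.

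\step2 For $r\in\D\cap[r_0,t]$, we claim that
\begin{equation}\label{eq:global}
\sum_{\substack{|J|=r\\J\text{ good and heavy}}}\cE(J)\le Ctr^{-\sigma}.
\end{equation}
Since $(0,0)$ is $t$-good, $\cA_p(\gamma;[0,t])\le Ct^{1-\sigma}\le Ctr^{-\sigma}$. Split this action over the dyadic intervals $J$ of length $r$.
\begin{itemize}
\item A good heavy interval contributes at least $c\,\cE(J)$, by \eqref{eq:Q2}.
\item A good interval that is not heavy contributes at least $-Qr^{1-\sigma}$, by \eqref{eq:good} and $\ol L_p\ge0$.
\item The bad intervals have total length at most $tr^{-2}$. By \eqref{eq:coer} and the Cauchy--Schwarz inequality, together they contribute at least $-C(tr^{-2})^{1/2}(\sum_j\xi_j^2)^{1/2}\ge-Ct/r$.
\end{itemize}
Adding these bounds gives \eqref{eq:global}.

\step3 The interval $[0,t]$ is not heavy, so every maximal heavy interval $J$ satisfies $\cE(J)\le2Q|J|$. Outside these intervals, $\cE_j\le Q$. Inside those of length less than $r_0$, we have $\cE_j\le2Qr_0$. Such indices contribute at most $Ct$ to $\sum_j\cE_j^2$.

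Consider the maximal heavy intervals of a given length $r\ge r_0$. By \eqref{eq:local} and \eqref{eq:global}, the good ones contribute at most $Ctr^{-\sigma/2}$. The bad ones contribute at most $tr^{-3}(2Qr)^2$. Summing over $r\in\D$ proves the theorem. \qed

\section{Proof of the main results}\label{sec:proofs}

Let $|v|\le\Lambda$ and $t\in\D$. An optimal curve for $m(tv,t)$ satisfies $\sum_j\cE_j^2\le C_\Lambda t$ on $G_t$. By \eqref{eq:E2}, it always satisfies $\sum_j\cE_j^2\le C_\Lambda\nu([0,t])^2$. Since $\E[\nu([0,t])^2;G_t^c]\le C_\Lambda$, inequality \eqref{eq:pen} gives \eqref{eq:Pa} with $\alpha=1$. Theorem~\ref{thm:mean} then proves \eqref{eq:bias}.

We turn to the tails. In the next two subsections, constants may depend on $\Lambda$. For $t\ge1$, call a random variable $X$ \emph{$t$-controlled} if
\[
\E e^{\beta X}\le Ce^{C\beta^2t}\qquad\text{for }0<\beta\le c .
\]
Up to a change of constants, this property is preserved by sums of a bounded number of terms and by multiplication by positive constants. Examples are $C\sqrt t$, $\pm\cN_t$, and $\nu(I)$ with $|I|\le\sqrt t$. The second bound in \eqref{eq:conc}, together with \eqref{eq:Pa} for $\alpha=1$ and \eqref{eq:bias}, shows that
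\begin{equation}\label{eq:upper}
m(tv,t)-t\ol L(v)\ \text{ is $t$-controlled for }|v|\le\Lambda,\ t\in\D .
\end{equation}

\subsection{The lower tail}
The probability of $G_t^c$ is too large for a direct proof of the opposite bound. We remove its effect by a finite iteration.

\begin{prop}\label{prop:lower}
For $|p|\le\Lambda$ and $t\in\D$, let
\[
Z_t=\inf\{\cA_p(\gamma;[0,t]):\gamma(t)\in[0,1]^d\}.
\]
Then $-Z_t$ is $t$-controlled.
\end{prop}

\begin{proof}
The infimum is attained by an optimal curve. Comparison with a constant curve and \eqref{eq:coer} give $|Z_t|+\cE([0,t])\le C\nu([0,t])$. We use Theorem~\ref{thm:reg} with a radius large enough to contain the endpoints of this curve whenever $\nu([0,t])\le2\bar\nu t$. Then $Z_t^\beta\le Z_t+C\beta t$ on $G_t$.

\step1 We show that $\E Z_t\ge-C$. Choose an almost minimizing curve on $[t,2t]$ that ends in $[0,1]^d$, and let $X$ be its starting point. Then choose an almost minimizing curve on $[-1,t-1]$ that ends in $X+[0,1]^d$. Since $X$ is independent of $\sF_{[-1,t-1]}$, each curve has expected tilted action at most $\E Z_t+1$. Join them by a segment on $[t-1,t]$, and delete the part on $[-1,0]$. By \eqref{eq:coer},
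\[
\E Z_{2t}\le2\E Z_t+C .
\]
Iterating gives $\E Z_t+C\ge\liminf_k2^{-k}\E Z_{2^kt}$. For large $r$, we have $Z_r\ge-Cr^{1-\sigma}$ on the event of Lemma~\ref{lem:box}, and $Z_r\ge-C\nu([0,r])$ everywhere. So the lower limit is nonnegative.

\step2 On $G_t$ we have $-Z_t\le-(Z_t^{2\beta}-\cN_t)-\cN_t+C\beta t$. The Cauchy--Schwarz inequality, \eqref{eq:conc}, \eqref{eq:N} and Step 1 give
\begin{equation}\label{eq:onG}
\E[e^{-\beta Z_t};G_t]\le Ce^{C\beta^2t}\qquad\text{for }0<\beta\le c .
\end{equation}

\step3 Let $r\le t$ belong to $\D$, and let $1/(2r)\le\beta\le c$. We claim that
\begin{equation}\label{eq:block}
\E e^{-\beta Z_t/2}\le\big[Cr^d\big(1+\E e^{-\beta Z_r}\big)\big]^{t/r}.
\end{equation}
For $z\in\Z^d$, define $Z_{r,z}\ge Z_r$ by adding the constraint $\gamma(0)\in z+[0,1]^d$. Record the unit cubes visited at the times $ir$, and use \eqref{eq:prod} as in Step 1 of Lemma~\ref{lem:dual}. This gives
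\[
\E e^{-\beta Z_t/2}\le\Big[\sum_z\big(\E e^{-\beta Z_{r,z}}\big)^{1/2}\Big]^{t/r}.
\]
By \eqref{eq:E1} and \eqref{eq:coer}, $Z_{r,z}\ge c|z|-C\nu([0,r])$. So \eqref{eq:N} gives $\E e^{-\beta Z_{r,z}}\le Ce^{-c\beta|z|}$ for $|z|\ge C_2r$, with $C_2$ large. These $z$ contribute at most $C\beta^{-d}\le Cr^d$ to the sum. There are at most $Cr^d$ other terms, and \eqref{eq:block} follows.

\step4 For $a\in[1,2]$, let $(T_a)$ be the following statement: there are $c,C>0$ such that $\E e^{-\beta Z_t}\le Ce^{C\beta^at}$ for all $0<\beta\le c$ and $t\in\D$. Statement $(T_1)$ follows from $|Z_t|\le C\nu([0,t])$ and \eqref{eq:N}.

Assume $(T_a)$, and let $\beta$ be small. If $r\in\D$ and $r\le\beta^{-a(1+\kappa)}$, then $\beta^ar\le r^{\kappa/(1+\kappa)}$. By the Cauchy--Schwarz inequality,
\[
\E[e^{-\beta Z_r};G_r^c]\le C\exp\big(C\beta^ar-\tfrac12r^\kappa\big)\le C .
\]
With \eqref{eq:onG}, this gives $\E e^{-\beta Z_r}\le Ce^{C\beta^2r}$ for all these $r$. Let $r$ now be the largest of them. For $t\ge r$, inequality \eqref{eq:block} gives
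\[
\log\E e^{-\beta Z_t/2}\le C\frac tr\big(\log(2r)+\beta^2r\big)\le Ct\big(\beta^{a(1+\kappa/2)}+\beta^2\big).
\]
For $t<r$ we use $\E e^{-\beta Z_t/2}\le(\E e^{-\beta Z_t})^{1/2}$. Thus $(T_a)$ implies $(T_{a'})$ with $a'=\min\{2,a(1+\kappa/2)\}$. After a number of steps that depends only on $\kappa$, we reach $(T_2)$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:1}--\ref{thm:3}}
Put $\Psi(a)=\min\{a^2/t,a\}$. By Markov's inequality, a $t$-controlled variable satisfies
\begin{equation}\label{eq:chern}
\bP(X>a)\le Ce^{-c\Psi(a)}\qquad\text{for }a\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We have already proved \eqref{eq:bias}. For the tail bound, (S1) and (S2) allow us to assume $|v|\le1$ and $t\in\D$. For $p\in\partial\ol L(v)$, the variable $m(tv,t)-t\ol L(v)=m_p(tv,t)$ is bounded below by a spatial shift of $Z_t$. Now use \eqref{eq:upper}, Proposition~\ref{prop:lower} and \eqref{eq:chern}.
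\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Theorem~\ref{thm:1} is the case $g=0$, $\ep=1$ of Theorem~\ref{thm:2}(iii). To prove Theorem~\ref{thm:2}, replace $g$ by $g(\ep\,\cdot)/\ep$ and $(R,t)$ by $(R/\ep,t/\ep)$. We may then assume $\ep=1$ and $t\ge1$, and we write $u=u^1$.

By \eqref{eq:Lbar}, the infimum defining $\ol u(x,t)$ is attained at some $y_*$ with $|x-y_*|\le Ct$, and $\ol u$ is $C$-Lipschitz in $(x,t)$. Comparison with a constant curve shows that the infimum defining $u(x,t)$ is attained within $C\nu([0,t])$ of $x$. Both $u(x,t)$ and $\ol u(x,t)$ are within $C\nu([0,t])$ of $g(x)$, so
\begin{equation}\label{eq:triv}
\sup_x|u-\ol u|(x,t)\le C\nu([0,t]).
\end{equation}

\step1 (One point.) By (S2) we may assume $t\in\D$. We have
\[
(u-\ol u)(x,t)\le m(y_*,0;x,t)-t\ol L\big(\tfrac{x-y_*}t\big),
\]
so $(u-\ol u)(x,t)$ is $t$-controlled by \eqref{eq:upper}.

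If $g$ is convex, there is $p\in\partial g(y_*)\cap\partial\ol L(\frac{x-y_*}t)$. The inequality $g(y)\ge g(y_*)+p\cdot(y-y_*)$ gives
\[
(u-\ol u)(x,t)\ge\inf_ym_p(y,0;x,t).
\]
In this case $(\ol u-u)(x,t)$ is also $t$-controlled, by Proposition~\ref{prop:lower}.

\step2 (Balls of radius $\sqrt t$.) Let $t\ge4$ and $|x'-x|\le\sqrt t$. Inserting straight segments gives
\[
u(x,t+\sqrt t)-C\nu([t,t+\sqrt t])\le u(x',t)\le u(x,t-\sqrt t)+C\nu([t-\sqrt t,t]).
\]
So the conclusions of Step 1 hold for suprema over any ball of radius $\sqrt t$. For $t\le4$ this follows from \eqref{eq:triv}. Hence the left sides of (i) and (iii) are bounded by a maximum of $M\le C(1+R/\sqrt t)^d$ variables that are $t$-controlled.

\step3 (General data.) For $z\in\Z^d$, the function $g_z=g(z)+\Lambda|\cdot-z|$ is convex and $g_z\ge g$. Also $g_z(y)\le g(y)+\Lambda\sqrt d$ when $z$ is a lattice point nearest to $y$. Let $u_z,\ol u_z$ be the solutions with datum $g_z$. If $\cN_t\le\bar\nu t$, then for $|x|\le R$,
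\[
(\ol u-u)(x,t)\le\Lambda\sqrt d+\max_{|z|\le R+Ct}(\ol u_z-u_z)(x,t).
\]
If $\cN_t>\bar\nu t$, then $\ol u-u\le C\cN_t$ by \eqref{eq:triv}. So by Step 2, the left side of (ii) is bounded by a maximum of $M\le C(R+t)^{2d}$ variables that are $t$-controlled.

\step4 (Union bound.) Let $X$ be one of the three left sides, and let $M\ge2$ be the corresponding number. The function $\Psi$ is superadditive, because $\Psi(a)/a$ is nondecreasing. If $\log M\le t$ and $C_3\ge1$ is large, \eqref{eq:chern} gives
\[
\bP\big(X>C_3\sqrt{t\log M}+\lambda\sqrt t\big)\le CM^{1-cC_3}e^{-c\Psi(\lambda\sqrt t)}\le Ce^{-c\Psi(\lambda\sqrt t)}.
\]
If $\log M>t$, then $X\le C\sqrt{t\log M}+C\cN_t$ by \eqref{eq:triv}, and the same bound follows from \eqref{eq:N}. Thus $(X/\sqrt t-C_3\sqrt{\log M})_+$ satisfies \eqref{eq:tail}. Let $\cX$ be the largest of these variables.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:4}}
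Take a Poisson process of unit intensity in $\R^{d+1}$, with independent symmetric signs $\iota_Y$ attached to its points. Let $\Pi$ be the set of points with no other point within distance $\frac14$. Fix a smooth nonzero function $\varrho$ supported in $B_{1/8}$, with $0\le\varrho\le1$. Put
\[
W(x,t)=\sum_{Y\in\Pi}\iota_Y\varrho((x,t)-Y).
\]
This field is stationary and symmetric, $|W|\le1$, and its derivatives are bounded. Its restrictions to sets at distance at least $1$ are independent. Let $W_1,W_2,\dots$ be independent copies of it.

Consider $S=\int_0^tW(x+sw,s)\dd s$ with $|w|\le1$. Given $\Pi$, this is a sum $\sum_Y\iota_Ya_Y$ with $0\le a_Y\le1$. Grouping the points by unit time intervals, we see that $\Sigma=\sum_Ya_Y^2$ is a sum of $O(t)$ bounded, finitely dependent variables. So $\operatorname{Var}\Sigma\le Ct$, while $\E\Sigma\ge2ct$. Hence $\Sigma\ge ct$ with probability $1-O(1/t)$. Applying the Berry--Esseen theorem conditionally on $\Pi$, we obtain, for large $t$, all $\eta>0$ and a small $c_2>0$,
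\begin{equation}\label{eq:BE}
\sup_a\bP(|S-a|\le\eta\sqrt t)\le C(\eta+t^{-1/2}),\qquad\bP\big(\pm S\ge c_2\sqrt{t\log t}\big)\ge t^{-1/20}.
\end{equation}

Each Lagrangian below has the form $\frac12|v|^2$ plus a uniformly continuous term bounded by $1$, and is convex in $v$. So it satisfies the hypotheses of \cite{GJTZ} with constant $\nu$. The environments in (ii) and (iii) are factors of products of Poisson processes, so they are mixing in space.

\begin{proof}[Proof of {\rm(i)}]
Let $L=\frac12|v|^2+W(0,t)$. Then $u(x,t)=\int_0^tW(0,s)\dd s$ and $\ol H(0)=0$. Here $\Sigma/t$ converges in probability to a positive constant, so the conditional Berry--Esseen bound gives the claim.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Choose integers $t_k$ with $2^k(\theta(t_k)+t_k^{-1/2})\to0$, and let
\[
L=\tfrac12|v|^2+\sum_{k\ge1}2^{-k}W_k(x/t_k^2,t).
\]
Fix $k$ and write $t=t_k$. Let $u^{(k)}$ be the solution when the $k$th term is omitted. It is independent of $W_k$. Minimizers for $u(x,t)$ and for $u^{(k)}(x,t)$ satisfy $\int_0^t|\dot\gamma|^2\le4t$, so they stay within $2t$ of $x$. Therefore
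\[
|u(x,t)-u^{(k)}(x,t)-2^{-k}S(x)|\le C,\qquad S(x)=\int_0^tW_k(x/t^2,s)\dd s .
\]
Condition on $u^{(k)}$. The first claim follows from the first bound in \eqref{eq:BE}.

For the second claim, take $x_i=it^2e_1$ for $0\le i<t$. The variables $S(x_i)$ are independent. With probability at least $t^{-1/20}$, the variable $S(x_i)$ has size at least $c_2\sqrt{t\log t}$ and has the sign of $u^{(k)}(x_i,t)+t\ol H(0)$. This happens for some $i$ with probability at least $1-(1-t^{-1/20})^t$, which tends to one.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Choose $\varphi_k\in C_c^\infty(\R^d)$ with disjoint supports in $B_1$, such that $\varphi_k=1$ on an open ball $U_k$. Choose $a_k>0$ with $\sum_ka_k\|\varphi_k\|_{C^2}\le\frac12$. For a sequence $t_k$ chosen below, put $\ell_k=t_k^{4/5}$ and
\[
L(x,t,v)=\tfrac12|v|^2+\sum_{k\ge1}a_k\varphi_k(v)W_k(x/\ell_k,t).
\]
Then $D_v^2L\ge\frac12I$, and the data do not depend on $(t_k)$. We have $\frac12|v|^2-\frac12\le\ol L(v)\le\frac12|v|^2$, where the upper bound comes from straight lines. So $g(y)=-\min\{\ol L(-y),1\}$ is bounded and Lipschitz, $g(-v)=-\ol L(v)$ on $B_1$, and $\ol u(0,1)=0$. Fix $k$, and write $t=t_k$, $\ell=\ell_k$, $\ep=1/t$.

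\step1 We show that
\begin{equation}\label{eq:Lex}
t\ol L(v)\ge\tfrac t2|v|^2-C\sqrt t\qquad\text{for }v\in U_k .
\end{equation}
For such $v$, uniform convexity gives
\[
L(x,s,v+w)\ge\tfrac12|v|^2+v\cdot w+\tfrac14|w|^2+a_kW_k(x/\ell,s).
\]
Write an optimal curve for $m(tv,t)$ as $sv+\zeta(s)$. Then $\zeta(0)=\zeta(t)=0$ and $|\zeta|\le Ct$. Put $\Phi(y,s)=\int_0^sW_k((\tau v+y)/\ell,\tau)\dd\tau$. Differentiating $\Phi(\zeta(s),s)$, we obtain
\begin{align*}
m(tv,t)&\ge\tfrac t2|v|^2+a_k\Phi(0,t)+\int_0^t\big(\tfrac14|\dot\zeta|^2-a_kD\Phi(\zeta,s)\cdot\dot\zeta\big)\dd s\\
&\ge\tfrac t2|v|^2+a_k\Phi(0,t)-t\sup_{|y|\le Ct,\ s\le t}|D\Phi(y,s)|^2 .
\end{align*}
For fixed $(y,s)$, the vector $\ell D\Phi(y,s)$ is a sum of at most $t+1$ bounded centered terms, and those with indices of the same parity are independent. It is also $Ct$-Lipschitz in $(y,s)$. Hoeffding's inequality and a union bound over a grid of mesh $1/t$ give $\E\sup|\ell D\Phi|^2\le Ct\log t$. Since $\E\Phi(0,t)=0$,
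\[
h(tv,t)\ge\tfrac t2|v|^2-Ct^{2/5}\log t .
\]
Now \eqref{eq:Lex} follows from \eqref{eq:bias}.

\step2 Use the straight line from $(-tv,0)$ to $(0,t)$. By \eqref{eq:Lex}, for every $v\in U_k$,
\[
t\,u^\ep(0,1)\le C\sqrt t+a_k\int_0^tW_k\big((s-t)v/\ell,s\big)\dd s .
\]
If $t_k$ is large, $U_k$ contains $\lceil t^{1/10}\rceil$ velocities at mutual distances at least $4t^{-1/5}$. The corresponding segments $\{((s-t)v/\ell,s):0\le s\le t/2\}$ are at mutual distances at least $1$. So their integrals are independent. By \eqref{eq:BE}, with probability tending to one, the smallest of these integrals is at most $-c\sqrt{t\log t}$.

Choose the velocity that attains this minimum. It is independent of the environment after time $t/2+1$. So the rest of its integral has second moment at most $Ct$. Hence, with probability tending to one,
\[
t\,u^\ep(0,1)\le C\sqrt t-ca_k\sqrt{t\log t}.
\]
It remains to take $t_k$ so large that also $a_k\sqrt{\log t_k}\to\infty$ and $\theta(t_k)/a_k\to0$.
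\end{proof}

\subsection{Proof of Corollary~\ref{cor:KPZ}}
Extend $B$ to a two-sided Brownian motion. We smooth it at a random scale, chosen so that the resulting $\nu$ has an exponential moment. Fix $a\in(0,\frac12)$ with $q'(1-2a)\le2(1-a)$. Let $M(I)=1+[B]_{C^a(I)}$ and $M_t=M([t-\frac12,t+\frac14])$. Define
\[
\rho(t)=\int_t^{t+1/4}M([s-\tfrac12,s])^{-\frac1{1-a}}\dd s,\qquad\ol B(t)=\fint_{t-\rho(t)}^tB(s)\dd s,\qquad Y=B-\ol B .
\]
The first integrand is continuous, since $B$ is locally H\"older with an exponent larger than $a$. So $\rho$ and $\ol B$ are $C^1$, and $|\rho'|\le1$. With $\mu=M([t-\frac14,t])\le M_t$, we have
\[
\tfrac14M_t^{-\frac1{1-a}}\le\rho(t)\le\tfrac14\mu^{-\frac1{1-a}}.
\]
Moreover $\rho\ol B'=B(t)-B(t-\rho)+\rho'\,(B(t-\rho)-\ol B)$. It follows that
\[
|\ol B'(t)|\le2\mu\rho^{a-1}\le8M_t^2,\qquad|Y(t)|\le\mu\rho^a\le\mu^{\frac{1-2a}{1-a}},\qquad|Y(t)|^{q'}\le M_t^2 .
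\]
Consider
\[
L(x,t,v)=K^*(v)+Y(t)\cdot Df(x)v-f(x)\cdot\ol B'(t),\qquad\nu_t=CM_t^2 .
\]
By Young's inequality and Fernique's theorem, (H1) and (H2) hold with $q=q'/(q'-1)$.

At time $t$, the pair $(L,\nu)$ is a fixed function of the increments of $B$ on $[t-\frac12,t+\frac14]$. So it is stationary in time, with range of dependence less than $1$. For each $z$, the families $(f(x+z))_x$ and $(f(x))_x$ have the same inner products. Hence $f(\cdot+z)=O_zf$ for an orthogonal matrix $O_z$. Shifting $L$ by $z$ thus amounts to replacing $B$ by $O_z^TB$, which preserves the law of $B$ and leaves $\rho$ and $\nu$ unchanged. This proves (H0).

Let $u$ solve \eqref{eq:HJ} for this Lagrangian. Integration by parts shows that the action defining $U$ equals $\cA(\gamma;[0,t])-[f(\gamma)\cdot Y]_0^t$. So $\sup_x|U-u|(x,t)\le C(M_0+M_t)$, and the right side has Gaussian tails. Theorem~\ref{thm:1} gives the result with $\ol K=\ol H(0)$. \qed

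\appendix
\section{Classical results}\label{app}

\noindent{\bf John's theorem.} Every compact convex set $\cK\subset\R^d$ with nonempty interior satisfies $v_*+E\subset\cK\subset v_*+dE$ for some point $v_*$ and some ellipsoid $E$ centered at $0$. In Lemma~\ref{lem:dual}, we write $E$ as a linear image of the unit ball and take for $P$ the image of an inscribed cube.

\smallskip\noindent{\bf Hoeffding's inequality.} If $X_1,\dots,X_n$ are independent and $|X_i|\le b$, then $\bP(|\sum_i(X_i-\E X_i)|\ge a)\le2\exp(-a^2/(2nb^2))$ for all $a\ge0$.

\smallskip\noindent{\bf The Berry--Esseen theorem.} Let $X_1,\dots,X_n$ be independent and centered, with $|X_i|\le1$ and $\Sigma=\sum_i\E X_i^2>0$. The distribution function of $\Sigma^{-1/2}\sum_iX_i$ differs from the standard Gaussian one by at most $C\Sigma^{-1/2}$, where $C$ is universal.

\smallskip\noindent{\bf Fernique's theorem}, in the case used here. For $a\in(0,\frac12)$ and a bounded interval $I$, there is $c>0$ such that $\E\exp(c[B]_{C^a(I)}^2)<\infty$.

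\end{document}
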